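\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\nc}{\newcommand}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\nc{\Ext}{\operatorname{Ext}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\End}{\operatorname{End}}
\nc{\Coh}{\operatorname{Coh}}
\nc{\D}{\operatorname{D}}
\nc{\Stab}{\operatorname{Stab}}
\nc{\GL}{\operatorname{GL}}
\nc{\PSL}{\operatorname{PSL}}
\nc{\re}{\operatorname{Re}}
\nc{\im}{\operatorname{Im}}
\nc{\cA}{{\mathcal A}}
\nc{\cB}{{\mathcal B}}
\nc{\cO}{{\mathcal O}}
\nc{\cP}{{\mathcal P}}
\nc{\cT}{{\mathcal T}}
\nc{\bC}{{\mathbb C}}
\nc{\bH}{{\mathbb H}}
\nc{\bP}{{\mathbb P}}
\nc{\bR}{{\mathbb R}}
\nc{\bS}{{\mathbb S}}
\nc{\bZ}{{\mathbb Z}}

\begin{document}
\title{Stability Manifolds of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
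\begin{abstract}
 We determine how far Okada's theorem $\Stab(\D(\bP^{1}))\cong\bC^{2}$
 extends in rank two. For sheaves supported on an integral projective
 curve in a smooth variety of any dimension, the stability manifold is
 $\bC^{2}$ in exactly three cases, and otherwise all of its components
 are $\bC\times\bH$. We give the corresponding classification for smooth
 proper dg categories of numerical rank two. Both come from a criterion
 in terms of the Serre functor.
\end{abstract}
\maketitle

\section{Introduction}
The stability conditions of T. Bridgeland on a triangulated category
$\cT$ form a complex manifold $\Stab(\cT)$ \cite{Br}. S. Okada proved that
this manifold is $\bC^{2}$ for the bounded derived category of $\bP^{1}$
\cite{Ok}. Other two-dimensional stability manifolds have since been
computed one family at a time. The answer is again $\bC^{2}$ for the
$A_{2}$ quiver \cite{BQS}. It is $\bC\times\bH$, with $\bH$ the upper
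half-plane, for smooth curves of positive genus \cite{Br}, \cite{Ma} and
for wild Kronecker quivers \cite{DK}. For $(-2)$-curves and flopping curves see
\cite{IUU}, \cite{To}, \cite{HiW}, and for Kuznetsov components see
\cite{Wu}. K. Kawatani \cite{Ka} and R. Fushimi \cite{Fu} showed that the
manifold does not change when a smooth curve is thickened in a family.
N. Broomhead, D. Pauksztello, D. Ploog, and J. Woolf \cite{BPPW} described
the walls of a general two-dimensional stability manifold and raised the
problem of its conformal type.

We solve this problem for Ext-finite categories with a Serre functor, and
deduce two classifications, each of which contains Okada's theorem. The
ground field $k$ is algebraically closed. For a curve $C$ in a variety
$X$, let $\D_{C}(X)\subset\D^{b}(\Coh X)$ consist of the complexes whose
cohomology is supported on $C$. Central charges on it are linear
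combinations of the Euler characteristic $\chi$ and the length $r$ at the
generic point of $C$.

\begin{thm}\label{thm:curve}
 Let $C$ be an integral projective curve in a smooth quasi-projective
 variety $X$. Then $\Stab(\D_{C}(X))$ is biholomorphic to $\bC^{2}$ in
 each of the following cases:
 \begin{itemize}
  \item[(a)] $C\cong\bP^{1}$, with trivial normal bundle;
  \item[(b)] $C\cong\bP^{1}$, with normal bundle
        $\cO(-1)\oplus\cO^{\oplus(\dim X-2)}$;
  \item[(c)] $C$ is the support of a subscheme of $X$ that is isomorphic
        to a double line in $\bP^{2}$ and has trivial normal bundle.
 \end{itemize}
 In all other cases, every connected component of $\Stab(\D_{C}(X))$ is
 biholomorphic to $\bC\times\bH$.
\end{thm}

Okada's theorem is the case $X=C=\bP^{1}$, and for a fibre of a
$\bP^{1}$-bundle (a) also follows from \cite{Ok} and \cite{Fu}. The list
agrees with T. Ando's list of irreducible fibres of extremal contractions
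with fibres of dimension at most one \cite{An}, although we assume no
contraction.

\begin{thm}\label{thm:smooth}
 Let $\cT$ be the perfect derived category of a smooth proper dg algebra,
 with numerical Grothendieck group of rank two. If $\cT$ is generated by an
 exceptional pair $(E,F)$ with $\sum_{i}\dim\Hom(E,F[i])\leq2$, then the
 manifold of numerical stability conditions is biholomorphic to $\bC^{2}$.
 Otherwise each of its components is biholomorphic to $\bC\times\bH$.
\end{thm}

The categories in the first alternative are those of two points, of
$A_{2}$, and of graded Kronecker quivers with two arrows; their stability
conditions are described in \cite{Ok}, \cite{BQS}, \cite{HKK}, and
\cite{Ta}. The new assertion is the second alternative.

Our method is to cut the Riemann surface $\Sigma/\bC$, for a component
$\Sigma$ of $\Stab(\cT)$, into flat bands and ideal hyperbolic
{\it triangles}. The triangles are the Farey triangles in the convex hulls
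of the classes of semistable objects. Both theorems rest on the following
criterion, whose terms are defined in Sections \ref{sec:tools} and
\ref{sec:cond}.

\begin{thm}\label{thm:crit}
 Let $\cT$ be an Ext-finite triangulated category of rank two with a Serre
 functor $\bS$, and let $\Sigma$ be a component of $\Stab(\cT)$. If $\bS$
 preserves $\Sigma$ and has finitely many orbits on its triangles, then
 $\Sigma\cong\bC^{2}$. Otherwise $\Sigma\cong\bC\times\bH$.

 In the first case there are at most four orbits, and $\cT$ has a
 nontrivial semiorthogonal decomposition. If moreover, for each
 $\sigma\in\Sigma$, the phase of every semistable object is isolated among
 such phases, then $\Sigma=\Stab(\cT)$.
\end{thm}

We do not know whether the assumption in the last sentence can be dropped
in general, and we do not count components when they are $\bC\times\bH$.

Section \ref{sec:tools} fixes notation and recalls walls and chambers.
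Section \ref{sec:cond} constructs the triangles and bands and finds the
action of $\bS$ on them. Theorem \ref{thm:crit} is proved in Section
\ref{sec:mfd}. Sections \ref{sec:curve} and \ref{sec:smooth} identify the
walls and hearts needed for Theorems \ref{thm:curve} and \ref{thm:smooth}.

\section{Basic definitions and tools}\label{sec:tools}
\subsection{Hearts}
All hearts are hearts of bounded $t$-structures. A {\it length heart} is
one whose objects have finite length. We write $\langle\ \rangle$ for
extension closure, $\Hom^{i}(E,F)$ for $\Hom(E,F[i])$, and $\Hom^{*}$ for
$\bigoplus_{i}\Hom^{i}$. A $k$-linear category $\cT$ is {\it Ext-finite}
if all spaces $\Hom^{*}(E,F)$ have finite dimension.

\begin{lem}\label{lem:corner}
 Fix a heart, with cohomology functors $H^{i}$.
 \begin{itemize}
  \item[(a)] If $E$ lies in degrees $\leq a$ and $F$ in degrees $\geq b$,
        then $\Hom(H^{a}E,H^{b}F)=\Hom^{b-a}(E,F)$, and
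        $\Hom^{1}(H^{a}E,H^{b}F)$ embeds in $\Hom^{b-a+1}(E,F)$.
  \item[(b)] Suppose that all $H^{i}E$ lie in $\langle S\rangle$ for a
        simple object $S$, that $\Hom^{<0}(E,E)=0$, and that $\End(E)$ is
        a division ring. Then $E$ is a shift of $S$.
 \end{itemize}
\end{lem}
\begin{proof}
 Part (a) follows from the truncation triangles of $E$ and $F$. For (b),
 let $a$ and $b$ be the top and bottom degrees of $E$, and apply (a) to a
 composite $H^{a}E\twoheadrightarrow S\hookrightarrow H^{b}E$. This gives
 $a=b$, and the composite must then be invertible.
\end{proof}

\subsection{Definition and local structure of $\Stab(\cT)$}
We use the notation $\sigma=(Z,\cP)$ of \cite{Br}. The phase of a
semistable object is $\phi$, and $\phi^{+}$, $\phi^{-}$ are the largest and
smallest phases of Harder--Narasimhan (HN) factors. The heart of $\sigma$
is $\cP((0,1])$.

\begin{defin}\label{def:rank}
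 A triangulated category {\it of rank two} is an essentially small
 triangulated category $\cT$ with a surjection
 $v:K(\cT)\to\Lambda\cong\bZ^{2}$, such that $v$ is bijective if $\cT$ has a
 length heart. A Serre functor, when we assume one, is required to preserve
 $\ker v$. We let $\Stab(\cT)$ be the space of locally finite stability
 conditions whose central charge factors through $v$.
\end{defin}

Every category with $K(\cT)\cong\bZ^{2}$ has rank two. We will check the
condition for the categories of Theorems \ref{thm:curve} and
\ref{thm:smooth} when we come to them.

Call $\sigma$ {\it nondegenerate} if $Z:\Lambda_{\bR}\to\bC$ is bijective.
If $\sigma$ is degenerate, all its phases are congruent modulo $\bZ$, so
its heart is a length heart by local finiteness. A length heart has exactly
two simple objects, and their classes are a basis of $\Lambda$. In both
cases $\|v(E)\|/|Z(E)|$ is bounded on semistable objects. By
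\cite[Theorem 1.2]{Br}, the map $\Stab(\cT)\to\Hom(\Lambda,\bC)$ is
therefore a local homeomorphism.

From now on $\Sigma$ is a component of $\Stab(\cT)$. The action of $\bC$ by
rescaling and rotation is holomorphic and free \cite{Ok}. It is proper,
because $z$ acts as an isometry of Bridgeland's metric that moves each
point by $\max(|\re z|,|\im z|/\pi)$. So $\Sigma$ is a principal
$\bC$-bundle over a Riemann surface
\[
 Y=\Sigma/\bC.
\]

\subsection{Walls and chambers}
The facts in this subsection are essentially in \cite{BPPW}, where our
chambers and walls are called cells and cell-walls.

Sending $\sigma$ to the kernel of $Z$ on $\Lambda_{\bC}$ gives a local
biholomorphism $Y\to\bP(\Lambda_{\bC})$. The
$\widetilde{\GL^{+}}(2,\bR)$-orbit of a nondegenerate $\sigma$ is open, and
its image $c\subset Y$ is called a {\it chamber}. It is mapped
isomorphically onto one of the two discs bounded by $\bP(\Lambda_{\bR})$.
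Within an orbit, the semistable objects and the order of their phases are
constant. We write $\sigma\in c$ for any $\sigma$ in the orbit.

Let $\cA$ be a length heart with simple objects $S$ and $S'$. Any values
$Z(S),Z(S')\in\bH$ define a stability condition with heart $\cA$
\cite[Propositions 2.4 and 5.3]{Br}. Modulo $\bC$, these form an open strip
$|\im\zeta|<\pi$, with coordinate
\[
 \zeta=\log\bigl(Z(S)/Z(S')\bigr),\qquad
 \im\zeta=\pi\bigl(\phi(S)-\phi(S')\bigr).
\]
The line $\im\zeta=0$ is the {\it wall} of $\cA$; it determines $\cA$ up to
shift. The two halves of the strip are distinct chambers, denoted by
$c(S>S')$ and $c(S'>S)$. Every degenerate point lies on a wall. Hence $Y$
is either a single chamber or a union of such strips.

A {\it gap} of $\sigma\in c$ is a maximal open interval containing no phase
of a semistable object.

\begin{lem}\label{lem:gap}
 If $(s,t)$ is a gap, then $\cP(s)=\langle U\rangle$ and
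 $\cP(t)=\langle V\rangle$ for stable objects $U$ and $V$. The category
 $\cP([t,s+1])$ is a length heart with simple objects $V$ and $U[1]$, and
 $c=c(U[1]>V)$. In this way gaps modulo $\bZ$ correspond bijectively to the
 walls of $c$.
\end{lem}
\begin{proof}
 We have $t-s<1$, since semistable classes span $\Lambda$. The category
 $\cP([t,s+1])$ is the heart $\cP((u,u+1])$ for $u\in(s,t)$. Its charges are
 lattice points in a closed sector of angle less than $\pi$, so it is a
 length heart. Its two simple objects are stable and their charges span the
 sector, so they have phases $t$ and $s+1$ and generate those two slices.
 Conversely, if $c=c(S>S')$, then $(\phi(S)-1,\phi(S'))$ is a gap.
\end{proof}

\begin{lem}\label{lem:ext}
 If $\Hom^{1}(S,S')=0$, then the only phases in $c(S>S')$ are those of
 shifts of $S$ and $S'$, and $c(S>S')=c(S'[1]>S)$. If
 $\Hom^{1}(S,S')\neq0$, then every nonsplit extension
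 $0\to S'\to M\to S\to0$ is stable in $c(S>S')$.
\end{lem}
\begin{proof}
 In the first case, each object of $\langle S,S'\rangle$ has a subobject in
 $\langle S\rangle$ with quotient in $\langle S'\rangle$. So
 $(\phi(S'),\phi(S))$ is a gap. In the second case, $S'$ is the only proper
 nonzero subobject of $M$.
\end{proof}

\section{Stability conditions in rank two}\label{sec:cond}
\subsection{Wall crossing}
We first show that successive wall crossings never lead back to the same
heart. The proof follows extremal cohomology objects, an idea used by
C. Brav and H. Thomas for braid group actions \cite{BT}.

\begin{prop}\label{prop:tree}
 The incidence graph of walls and chambers of $Y$ is a tree. The surface
 $Y$ is biholomorphic to $\bC$ or $\bH$, and $\Sigma\cong\bC\times Y$.
\end{prop}
\begin{proof}
 We may assume that $Y$ has a wall. The graph is connected because $Y$ is.
 Let $w_{0},c_{1},w_{1},\dots,c_{n},w_{n}$ be a path without backtracking,
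 with $n\geq1$. We choose hearts $\cA_{i}$ for the walls $w_{i}$, with
 simple objects $V_{i}$ and $U_{i}[1]$, such that
 $c_{i+1}=c(V_{i}>U_{i}[1])$. For $i=0$ this is a choice of names. Given
 $\cA_{i}$, the wall $w_{i+1}\neq w_{i}$ comes from a gap $(s,t)$ of
 $c_{i+1}$ with
 \[
  \phi(U_{i}[1])\leq s<t\leq\phi(V_{i}).
 \]
 Let $\cA_{i+1}$, $U_{i+1}$, and $V_{i+1}$ be given by Lemma \ref{lem:gap}.
 Then $c_{i+1}=c(U_{i+1}[1]>V_{i+1})$, so the next chamber is as required.

 Both $V_{i+1}$ and $U_{i+1}$ are stable objects of $\cA_{i}$. By the
 inequalities above, $U_{i}[1]$ is not a quotient of $V_{i+1}$, and $V_{i}$
 is not a subobject of $U_{i+1}$. Hence in $\cA_{i}$ we have
 \[
  V_{i+1}\twoheadrightarrow V_{i},\qquad U_{i}[1]\hookrightarrow U_{i+1}.
 \]
 Take cohomology with respect to $\cA_{0}$. Since
 $\cA_{i+1}\subset\langle\cA_{i},\cA_{i}[1]\rangle$, the heart $\cA_{i}$
 lies in degrees $[-i,0]$. So $H^{0}$ is right exact on $\cA_{i}$ and
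 $H^{-i}$ is left exact. By induction, $H^{0}(V_{n})\neq0$ and
 $H^{-n}(U_{n}[1])\neq0$. Thus $\cA_{n}$ is not a shift of $\cA_{0}$, and
 $w_{n}\neq w_{0}$.

 It follows that $Y$ is built by adding strips one at a time, each meeting
 the union of the earlier ones in a single chamber. So $Y$ is simply
 connected. It is not compact, since a wall is a closed subset homeomorphic
 to $\bR$. By uniformization $Y$ is $\bC$ or $\bH$, and the $\bC$-bundle is
 trivial because $H^{1}(Y,\cO)=0$.
\end{proof}

\begin{rmk}
 The condition on $v$ in Definition \ref{def:rank} is needed. Take the
 derived category of three points, and send them to $e_{1}$, $e_{2}$, and
 $e_{1}+e_{2}$ in $\bZ^{2}$. Then $Y=\{e^{z}+e^{w}=1\}\subset\bC^{2}$, which
 is not simply connected.
\end{rmk}

\subsection{Triangles and bands}
A chamber $c$ is a hyperbolic plane with ideal boundary
$\bP(\Lambda_{\bR})$. The geodesics that join the two members of a basis of
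$\Lambda$ divide it into ideal triangles; this is the Farey tessellation.
Let $K(c)\subset c$ be the closed convex hull of the classes of semistable
objects. By Lemma \ref{lem:gap}, $K(c)$ is obtained from $c$ by removing,
for each wall, the half-plane $0<\im\zeta<\pi/2$, which is bounded by a
Farey geodesic. So $K(c)$ is either one geodesic or a union of Farey
triangles. These triangles, for all $c$, are the {\it triangles} of $Y$,
or of $\Sigma$.

Consider a wall with simple objects $S$ and $S'$, and put
\[
 p=\inf\{i\mid\Hom^{i}(S,S')\neq0\},\qquad
 q=\inf\{i\mid\Hom^{i}(S',S)\neq0\},
\]
so that $1\leq p,q\leq\infty$. By Lemma \ref{lem:ext}, $S$ and $S'[j]$ are
the simple objects of a length heart for $-q<j<p$. For other $j$ they are
not, since there is a nonzero morphism of degree $\leq0$ between them. The
strips of these hearts form one strip $-q\pi<\im\zeta<p\pi$ in $Y$. We call
its subset
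\[
 (\tfrac12-q)\pi\leq\im\zeta\leq(p-\tfrac12)\pi
\]
a {\it band}. The band has width $(p+q-1)\pi$, and it is determined by $S$
and $S'$ up to separate shifts. By Lemma \ref{lem:ext}, each of its boundary
lines is a side of a triangle.

Thus triangles and bands tile $Y$ in a locally finite way. This is an
instance of W. Thurston's description of projective structures by grafting;
see \cite{KT}. If $p=q=\infty$, then $Y\cong\bC$ is a single band. {\it We
exclude this case for the rest of the section.}

Collapse each band of finite width, by identifying points with the same
$\re\zeta$, and delete the interior of each band of infinite width. We get
a triangulated surface $\Omega$. A side of $\Omega$ that comes from a band
is a {\it band side}, and it is {\it free} if the band has infinite width.
Each side of a triangle separates the simply connected surface $Y$, so the
dual graph of $\Omega$ is a tree. Laying out its triangles one by one, we
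identify $\Omega$ with a convex union of Farey triangles of $\bH$, whose
boundary in $\bH$ consists of the free sides. An autoequivalence that
preserves $\ker v$ and $\Sigma$ preserves the tiling and the orientation.
It therefore acts on $\Omega$ by an element of $\PSL(2,\bZ)$.

The vertices of a band side $xy$ carry the two objects of the band, defined
up to shift; we call them $S_{x}$ and $S_{y}$. The object $S_{x}$ depends
only on $x$. Indeed, two consecutive band sides at $x$ bound the same
$K(c)$, and by Lemma \ref{lem:gap} the chamber $c$ has only one stable
object, up to shift, at that vertex.

We next bound the widths of the bands. Suppose that $\Omega$ contains a
half-plane. Shrinking it and applying $\PSL(2,\bZ)$, we may assume that it
is $\Pi=\{\re z\geq0\}$ and that $\Pi$ contains no free side. Give the side
from $0$ to $\infty$ {\it depth} $0$. A side $xy$ of depth $n$ is the base
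of a triangle $xyz$ in $\Pi$, whose other two sides are its {\it children}
and have depth $n+1$. Define $h(0)=h(\infty)=1$ and $h(z)=h(x)+h(y)$, and
put $h(e)=h(x)+h(y)$ for a side $e=xy$. There are $2^{n}$ sides of depth
$n$, and
\begin{equation}\label{eq:three}
 \sum_{\operatorname{depth}e=n}h(e)=2\cdot3^{n}.
\end{equation}

\begin{lem}\label{lem:width}
 If $\cT$ is Ext-finite, then the band over a side $e$ of $\Pi$ has width
 $O(h(e))$.
\end{lem}
\begin{proof}
 We may assume that there is a length heart $\cA$. Choose $g\geq1$ with
 $\Hom^{>g}(\cA,\cA)=0$. For $E\neq0$, let $b(E)$ be $g$ plus the difference
 between the top and bottom degrees of $E$ with respect to $\cA$. If
 $\Hom^{i}(E,F)\neq0$, then there are $j$ and $l$ with $H^{j}E\neq0$,
 $H^{l}F\neq0$, and $0\leq i+j-l\leq g$. This has two consequences:
 \begin{itemize}
  \item[(i)] $p+q\leq b(S_{x})+b(S_{y})$ for a band of finite width over
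        $xy$;
  \item[(ii)] if $\Hom^{1}(E,F)\neq0$, then $b(G)\leq b(E)+b(F)$ for all
        nonzero $G\in\langle E,F\rangle$.
 \end{itemize}
 By (i), it suffices to find $\lambda$ with $b(S_{z})\leq\lambda h(z)$ for
 each vertex $z$ of each band side $e$ in $\Pi$.

 If no ancestor of $e$ is a band side, then $S_{z}$ is semistable in the
 chamber containing the first triangle of $\Pi$. Such objects lie, up to
 shift, in one length heart, so $b$ is bounded on them. Let $\lambda$ be a
 bound. Otherwise, let $xy$ be the nearest ancestor that is a band side, and
 argue by induction. The triangles between $xy$ and $e$ lie in one chamber.
 After shifting and possibly exchanging $x$ and $y$, this chamber is
 $c(S_{x}>S_{y})$, and $\Hom^{1}(S_{x},S_{y})\neq0$. A shift of $S_{z}$ lies
 in $\langle S_{x},S_{y}\rangle$. If $z\neq x,y$, then (ii) gives
 $b(S_{z})\leq\lambda(h(x)+h(y))\leq\lambda h(z)$.
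\end{proof}

\subsection{Free sides and the Serre functor}
\begin{lem}\label{lem:step}
 Let $\cA$ be a length heart with simple objects $S$ and $G$. Let
 $0\to R\to G'\to G\to0$ be exact in $\cA$, with $R\in\langle S\rangle$ of
 length $\ell\geq0$, and suppose that $\Hom(G',S)=\Hom^{1}(G',S)=0$. Then
 $G'$ and $S[1]$ are the simple objects of a length heart,
 $c(G>S)=c(S[1]>G')$, and this chamber has exactly $\ell$ triangles at the
 class of $S$.
\end{lem}
\begin{proof}
 Since $\Hom(G',S)=0$, every proper subobject of $G'$ lies in
 $\langle S\rangle$. So $G'$ is stable in $c(G>S)$.

 We claim that $[E:S]\leq\ell\,[E:G]$ for each $E\in\cA$ with $\Hom(E,S)=0$,
 where brackets denote multiplicities. Let $E\neq0$, and let $E_{0}$ be its
 largest subobject in $\langle S\rangle$. Then $E/E_{0}$ contains $G$. The
 composite $G'\to G\to E/E_{0}$ lifts to $E$, because
 $\Hom^{1}(G',E_{0})=0$. The image of the lift has one factor $G$ and at most
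 $\ell$ factors $S$. The cokernel has no nonzero map to $S$, so the claim
 follows by induction on length.

 The claim applies to all semistable objects of $\cA$ of phase greater than
 $\phi(S)$. Hence $(\phi(S),\phi(G'))$ is a gap, and Lemma \ref{lem:gap}
 gives the heart. The triangles at $[S]$ have their other vertices at
 $[G]+i[S]$ and $[G]+(i+1)[S]$, for $0\leq i<\ell$.
\end{proof}

In the rest of this section, $\cT$ is Ext-finite and has a Serre functor
$\bS$. For a free side $xy$, one of $\Hom^{*}(S_{x},S_{y})$ and
$\Hom^{*}(S_{y},S_{x})$ vanishes; say the first. Let $\cT_{x}$ and $\cT_{y}$
be the triangulated subcategories generated by $S_{x}$ and $S_{y}$. They
have hearts $\langle S_{x}\rangle$ and $\langle S_{y}\rangle$, and they form
a semiorthogonal decomposition of $\cT$.

\begin{lem}\label{lem:fan}
 There is an exact triangle $R\to G\to S_{y}$, where $R\in\cT_{x}$ and $G$
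 is a shift of $\bS^{-1}S_{y}$. The triangles of $\Omega$ at $x$ form a
 finite fan, running from $xy$ to another free side $xz$, with $S_{z}=G$ and
 $\Hom^{*}(S_{z},S_{x})=0$. The numbers of triangles of this fan in
 successive chambers are the lengths of the cohomology objects of $R$.
\end{lem}
\begin{proof}
 Put $S=S_{x}$ and $G=\bS^{-1}S_{y}$. By Serre duality, $\Hom^{*}(G,S)=0$.
 Take the exact triangle $R\to G\to G''$ with $R\in\cT_{x}$ and
 $G''\in\cT_{y}$. For $E\in\cT_{y}$ we have
 \[
  \Hom^{i}(G'',E)=\Hom^{i}(G,E)=\Hom^{-i}(E,S_{y})^{\vee}.
 \]
 Taking $E=G''$ and then $E=S_{y}$, we get
 $\Hom^{i}(G'',G'')\cong\Hom^{i}(S_{y},S_{y})$. This is $0$ for $i<0$ and
 $k$ for $i=0$. By Lemma \ref{lem:corner}(b), we may shift $G$ so that
 $G''=S_{y}$.

 Let $G_{j}$ be the cone of $\tau_{\leq j}R\to G$, the truncation being
 taken for the heart $\langle S\rangle$. Then $G_{j}=S_{y}$ for $j\gg0$, and
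 $G_{j}=G$ for $j\ll0$. There are exact triangles
 \[
  H^{j}(R)[-j]\to G_{j-1}\to G_{j},
 \]
 and for $i\leq1$ we have
 \[
  \Hom^{i}(G_{j-1},S[-j])=\Hom^{i-1}(\tau_{\leq j-1}R,S[-j])=0.
 \]
 For $j\gg0$, the objects $S[-j]$ and $G_{j}$ are the simple objects of a
 wall in the band over $xy$. We apply Lemma \ref{lem:step} by descending
 induction on $j$. It gives successive chambers $c(G_{j}>S[-j])$, in which
 the number of triangles at $[S]$ is the length of $H^{j}(R)$. For $j\ll0$
 we reach the band of $G$ and $S$, which has infinite width.
\end{proof}

\begin{prop}\label{prop:shape}
 If $\Omega$ has no free side, then $\Omega=\bH$. Suppose that it has a free
 side, with $\ell$ and $\ell'$ triangles at its two vertices. Then $\bS$
 preserves $\Sigma$, and $\bS^{-1}$ acts on $\Omega$ by an element
 $\gamma\neq1$ with $|\operatorname{tr}\gamma|=|\ell\ell'-2|$. One of the
 following holds:
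 \begin{itemize}
  \item[(a)] $\gamma$ is elliptic, and $\Omega$ has at most four triangles;
  \item[(b)] $\gamma$ is parabolic, and has two orbits of triangles;
  \item[(c)] $\gamma$ is hyperbolic, and has four orbits of triangles;
  \item[(d)] $\gamma$ is hyperbolic, and $\Omega$ contains a half-plane.
 \end{itemize}
 In cases {\rm(a)--(c)}, every ideal point of $\Omega$ is a vertex of a free
 side or a fixed point of $\gamma$.
\end{prop}
\begin{proof}
 The first assertion is clear. Let $x_{0}x_{1}$ be a free side with
 $\Hom^{*}(S_{x_{1}},S_{x_{0}})=0$. Two applications of Lemma \ref{lem:fan}
 give free sides $x_{1}x_{2}$ and $x_{2}x_{3}$, with
 $S_{x_{i+2}}=\bS^{-1}S_{x_{i}}$ up to shift for $i=0,1$. A band is
 determined by its objects, so $\bS^{-1}$ sends the band over $x_{0}x_{1}$ to
 the band over $x_{2}x_{3}$. Hence $\bS$ preserves $\Sigma$. Setting
 $x_{i+2}=\gamma x_{i}$ for all $i\in\bZ$, we obtain a {\it chain} of free
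 sides $x_{i}x_{i+1}$, with $x_{i+2}\neq x_{i}$.

 Let $\ell_{i}$ be the number of triangles at $x_{i}$, so that
 $\ell_{i+2}=\ell_{i}$. As for the friezes of \cite{CC}, the $x_{i}$ lift to
 primitive vectors of $\bZ^{2}$ with $x_{i-1}+x_{i+1}=\ell_{i}x_{i}$. The
 matrix that sends $(x_{0},x_{1})$ to $(x_{2},x_{3})$ has trace
 $\ell_{0}\ell_{1}-2$.

 Each free side cuts off an open arc of $\partial\bH$, on the side away from
 $\Omega$, and these arcs are pairwise disjoint. Let $J$ be the union of the
 closed arcs of one chain. It is open, connected, and $\gamma$-invariant. If
 $\gamma$ is elliptic, its order is $2$ or $3$, so the chain has at most six
 sides. Then $J=\partial\bH$, and we get (a).

 Otherwise $J$ contains no fixed point of $\gamma$, so it is a whole
 component of $\partial\bH\setminus\operatorname{Fix}(\gamma)$. If $\gamma$ is
 parabolic with fixed point $u$, the ideal quadrilateral $ux_{0}x_{1}x_{2}$ is
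 a fundamental domain for $\gamma$ on $\Omega$. It has area $2\pi$, which
 gives (b). If $\gamma$ is hyperbolic and both components are covered by
 chains, a fundamental domain is an ideal hexagon with three vertices on
 each chain. It has area $4\pi$, which gives (c). In the remaining case one
 component meets none of the arcs, since every free side belongs to a chain.
 This gives (d). The last assertion follows from the description of $J$.
\end{proof}

\section{Stability manifold}\label{sec:mfd}
We give the triangles their hyperbolic metric and the bands the metric
$|d\zeta|$. These are conformal metrics, and they agree along common sides.
The {\it midpoint} of a side of a triangle is the foot of the perpendicular
from the opposite vertex. Adjacent Farey triangles give the same midpoint,
and on the boundary of a band it is the point with $\re\zeta=0$. We
distinguish $\bC$ from $\bH$ by the conformally invariant Dirichlet integral
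$\int|\nabla f|^{2}$.

\subsection{Quotient $\Sigma/\bC$}
The next proof is a form of the finite-energy flow test for transience
\cite{Ly}.

\begin{lem}\label{lem:hyp}
 If $\cT$ is Ext-finite and $\Omega$ contains a half-plane, then
 $Y\cong\bH$.
\end{lem}
\begin{proof}
 Take $\Pi$ as in Lemma \ref{lem:width}. For a side $e$ of $\Pi$, let
 $\Delta_{e}\subset Y$ be the triangle with base $e$. Let $I_{e}$ be the
 segment of length one on that base, centred at the midpoint. Let $f$ be a
 smooth function on $Y$ with compact support, and let $f_{e}$ be its mean
 over $I_{e}$.

 For a child $e'$ of $e$, let $W_{e'}$ be the union of $\Delta_{e}$ and the
 band over $e'$, if there is one. Then
 \begin{equation}\label{eq:energy}
  |f_{e}-f_{e'}|^{2}\leq\lambda\,h(e')\int_{W_{e'}}|\nabla f|^{2},
 \end{equation}
 with $\lambda$ independent of $f$ and $e'$. Indeed, to pass between two
 sides of $\Delta_{e}$ we use the Poincar\'e and trace inequalities on a
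 fixed compact part of an ideal triangle. To cross a band of width $w$ we use
 the Cauchy--Schwarz inequality on a $1\times w$ rectangle. This contributes
 a factor $w$, which is $O(h(e'))$ by Lemma \ref{lem:width}.

 Let $e_{0}$ be the side of depth $0$. We have $f_{e}=0$ at large depth.
 Averaging over all descending paths from $e_{0}$, and using
 \eqref{eq:energy} and \eqref{eq:three}, we obtain
 \[
  |f_{e_{0}}|\leq\sum_{n\geq1}2^{-n}\!\!
  \sum_{\operatorname{depth}e'=n}\!\!|f_{e}-f_{e'}|
  \leq\Bigl(2\lambda\sum_{n\geq1}(3/4)^{n}\Bigr)^{1/2}
  \Bigl(2\int_{Y}|\nabla f|^{2}\Bigr)^{1/2}.
 \]
 On $\bC$ there are compactly supported functions that equal $1$ on a given
 compact set and have arbitrarily small Dirichlet integral. So
 $Y\not\cong\bC$.
\end{proof}

\subsection{Quotient by the Serre functor}
As in \cite{Ok}, we recognize $\bC$ as a cyclic cover of $\bC^{*}$.

\begin{lem}\label{lem:par}
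 If $\bS$ preserves $\Sigma$ and has finitely many orbits of triangles, then
 $Y\cong\bC$.
\end{lem}
\begin{proof}
 We may assume that $Y$ is not a single band. If there are finitely many
 triangles, put $Y'=Y$. Otherwise $\bS$ acts on $\Omega$ by an element of
 infinite order, so no nonzero power of it fixes a triangle or a side. It
 then generates a free and proper action of $\bZ$ on $Y$, and we put
 $Y'=Y/\bZ$. In both cases $Y'$ consists of finitely many triangles and
 bands.

 We define a function $\rho\geq0$ on $Y'$. On a triangle, it is the maximum
 of $0$ and the three functions $\log\im z$, for the three coordinates $z$ in
 which the triangle has vertices $0,1,\infty$. On a band of finite width it
 is $|\re\zeta|$. On a band of infinite width it is the distance to the
 midpoint of the boundary. On every side, each of these formulas gives the
 distance to the midpoint. So $\rho$ is continuous and proper,
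 $|\nabla\rho|\leq1$, and the area of $\{\rho\leq a\}$ is $O(a^{2})$.

 Let $f_{a}$ equal $1$ for $\rho\leq a$, equal $2-\log\rho/\log a$ for
 $a\leq\rho\leq a^{2}$, and vanish elsewhere. Summing over dyadic ranges of
 $\rho$, we find $\int|\nabla f_{a}|^{2}=O(1/\log a)$. By the Poincar\'e
 inequality, no such family of compactly supported functions exists on a
 bounded plane domain. Hence $Y'$ is not a disc, a punctured disc, or an
 annulus of finite modulus. So it is $\bC$ or $\bC^{*}$, and $Y\cong\bC$.
\end{proof}

\subsection{Connectedness}
We move toward a given heart by shortening its range of cohomological
degrees, in the manner of W. Hara and M. Wemyss \cite{HaW}. A phase of a
semistable object is called {\it isolated} if it has a gap on each side.

\begin{prop}\label{prop:conn}
 Let $\cT$ be Ext-finite with a Serre functor. Suppose that $Y\cong\bC$ and
 $\Sigma\neq\Stab(\cT)$. Then there are a heart $\cB$, a nondegenerate
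 $(Z,\cP)\in\Sigma$, and an integer $n\geq2$ such that
 $\cB\subset\cP((0,n+1])$ and the sets
 \[
  \{\phi^{-}(E)\mid0\neq E\in\cB\}\cap(0,1],\qquad
  \{\phi^{+}(E)\mid0\neq E\in\cB\}\cap(n,n+1]
 \]
 are nonempty and contain no isolated phase.
\end{prop}
\begin{proof}
 By Proposition \ref{prop:shape} and Lemma \ref{lem:hyp}, each $K(c)$ has
 countably many ideal points. Also $Y$ has countably many chambers. Take a
 nondegenerate stability condition outside $\Sigma$, with heart $\cB$, and
 let $\theta:\Lambda_{\bR}\to\bR$ be the imaginary part of its central
 charge. After a rotation, the line $\ker\theta$ is irrational and is not an
 ideal point of any $K(c)$. In particular $\theta>0$ on nonzero objects of
 $\cB$.

 Let $\cA$ be the heart of a wall of $Y$. It is generated by two objects, so
 it lies in a bounded range of degrees with respect to $\cB$, and therefore
 conversely. Choose $\cA$ so that $\cB$ lies in degrees $[-n,0]$ with $n$ as
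 small as possible. We have $n\geq1$, since all stability conditions with
 heart $\cA$ are in $\Sigma$. By Lemma \ref{lem:corner},
 \begin{equation}\label{eq:orth}
  \Hom(H^{0}E,H^{-n}E')=0\qquad(E,E'\in\cB).
 \end{equation}
 Let $S$ be a simple quotient of some $H^{0}E$, and let $S'$ be a simple
 subobject of some $H^{-n}E'$. They are distinct by \eqref{eq:orth}. Take
 $(Z,\cP)\in c(S>S')$ with heart $\cA$.

 Suppose that $n=1$. Then $\cB$ is the tilt of $\cA$ at the torsion pair
 $(\cA\cap\cB,\cA\cap\cB[-1])$, and $\theta(S)>0>\theta(S')$. So $\ker\theta$
 corresponds to a phase $u\in(\phi(S'),\phi(S))$, which lies in a gap. The
 last HN factor of a torsion object is torsion, so it has phase greater than
 $u$. Dually, torsion-free objects lie in $\cP((0,u))$. Hence
 $\cB=\cP((u,u+1])$ is the heart of a wall of $Y$, contrary to the choice of
 $n$. Therefore $n\geq2$.

 Suppose that $E\in\cB$ has an isolated phase $t=\phi^{-}(E)\leq1$, and let
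 $(s,t)$ be the gap below it. By \eqref{eq:orth} we have $t>\phi(S')$, so
 $s>0$. Let $\cA'=\cP([t,s+1])$, with simple objects $V$ and $U[1]$. We will
 show that
 \begin{equation}\label{eq:shorter}
  \cB\subset\cP([t,s+n]).
 \end{equation}
 With respect to $\cA'$, the object $E$ lies in degrees $\leq0$, and its top
 cohomology has the quotient $V$. Let $E'\in\cB$ have $\phi^{+}(E')>n$. Its
 bottom degree with respect to $\cA'$ is negative, because $n\geq t+1$. By
 Lemma \ref{lem:corner} and $\Hom^{<0}(E,E')=0$, its bottom cohomology does
 not contain $V$. So it contains $U[1]$, and $\phi^{+}(E')\in s+\bZ$. This
 means that $\phi^{+}(E')=s+n$.

 Fix one such $E'$; its bottom degree with respect to $\cA'$ is $1-n<0$. Let
 $E''\in\cB$ have $\phi^{-}(E'')\leq1$. Its top degree with respect to $\cA'$
 is at least $0$. By the same lemma, its top cohomology has no quotient
 $U[1]$, so it has the quotient $V$. Hence $\phi^{-}(E'')\in t+\bZ$, that is,
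 $\phi^{-}(E'')=t$.

 This proves \eqref{eq:shorter}. So $\cB$ lies in degrees $[1-n,0]$ with
 respect to $\cA'$, contrary to the choice of $n$. Thus the first set
 contains no isolated phase. The argument for the second set is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
 If $Y$ is a single band, then $\Sigma\cong\bC^{2}$, there are no triangles,
 and $\cT$ is the orthogonal sum of the subcategories generated by the two
 objects of the band. The Serre functor preserves each summand. By Lemma
 \ref{lem:corner}(b) it preserves each of the two objects up to shift, so it
 preserves $\Sigma$.

 Suppose that $Y$ is not a single band. If $\bS$ preserves $\Sigma$ and has
 finitely many orbits of triangles, then $\Sigma\cong\bC^{2}$ by Lemma
 \ref{lem:par} and Proposition \ref{prop:tree}. If not, then $\Omega$
 contains a half-plane by Proposition \ref{prop:shape}, and
 $\Sigma\cong\bC\times\bH$ by Lemma \ref{lem:hyp}. In the first case $\Omega$
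 contains no half-plane. So it has a free side, which gives a semiorthogonal
 decomposition, and one of (a)--(c) in Proposition \ref{prop:shape} holds.
 The last assertion follows from Proposition \ref{prop:conn}.
\end{proof}

Note that the condition on isolated phases holds whenever each chamber has
finitely many triangles.

\section{Walls and hearts of $\Stab(\D_{C}(X))$}\label{sec:curve}
Let $\cT=\D_{C}(X)$ and $v=(r,\chi)$. By d\'evissage, $\ker v$ is generated
by differences of points. It is thus a quotient of the Jacobian of the
normalization of $C$, and so is divisible. If $\cT$ has a length heart, then
$K(\cT)$ is free and $\ker v=0$. Hence $\cT$ has rank two. It is Ext-finite,
with Serre functor $-\otimes\omega_{X}[\dim X]$. Put $\kappa=K_{X}\cdot C$;
tensoring with $\omega_{X}$ sends $(r,\chi)$ to $(r,\chi+\kappa r)$.

Slope stability, with heart $\Coh_{C}(X)$ and central charge $-\chi+ir$,
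defines a chamber $c_{0}$ in a component $\Sigma_{0}$. We label the ideal
points and the gaps of $c_{0}$ by the slope $\mu=\chi/r$.

\begin{lem}\label{lem:only}
 A component $\Sigma\cong\bC^{2}$ is equal to $\Sigma_{0}$.
\end{lem}
\begin{proof}
 If every chamber of $\Sigma$ has finitely many triangles, this follows from
 Theorem \ref{thm:crit}. Otherwise some chamber $c$ contains two triangles in
 one orbit. So some $\bS^{m}$ preserves $c$ and acts nontrivially on it. The
 action is through $\Lambda$, hence $\kappa\neq0$. We choose the sign of $m$
 so that $L=\omega_{X}^{m}$ is ample on $C$.

 Take $(Z,\cP)\in c$ with $\im Z=r$, and let $\cB$ be its heart. Tensoring
 with $L$ preserves $c$ and $r$, so $\cB\otimes L$ is a shift of $\cB$. Since
 $c$ has a wall, the cohomology sheaves of objects of $\cB$ lie in a bounded
 range of degrees. Therefore $\cB\otimes L=\cB$. For $E,F\in\cB$ we get
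 $\Hom^{<0}(E,F\otimes L^{a})=0$ for all $a$, so
 $\mathcal{E}xt^{<0}(E,F)=0$ by Serre's theorems.

 The stalks of $E$ and $F$ at the generic point of $C$ have cohomology of
 finite length over a local ring. By Lemma \ref{lem:corner}(a), the generic
 stalks of all objects of $\cB$ therefore lie in one common degree. It is
 even because $r\geq0$ on $\cB$, and we may assume that it is $0$. Passage to
 the generic stalk is now $t$-exact, and $\cP(1)$ consists of the objects of
 $\cB$ with finite support. In particular, the $\cB$-cohomology objects of a
 point sheaf $\cO_{x}$ lie in $\cP(1)$. A simple object of $\cP(1)$ is
 supported at one point, so it is a shifted point sheaf by Lemma
 \ref{lem:corner}(b). Hence for each $x\in C$ there is $j$ with
 $\cO_{x}[j]\in\cP(1)$.

 We conclude as in \cite[Lemma 10.1]{Br2}. Let $E$ be semistable with phase
 in $(0,1)$. As $r(E)>0$, its stalk at $x$ has top degree $a\geq0$ and bottom
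 degree $b\leq0$. From $\Hom^{-a}(E,\cO_{x})\neq0$ we get $j\leq-a$. The
 bottom cohomology of the stalk has depth $d\leq1$, so
 $\Hom^{b+d}(\cO_{x},E)\neq0$ by Lemma \ref{lem:corner}(a). Comparing phases
 gives $b+d+j\geq1$, and so $j\geq-b$. Hence $a=b=j=0$. Thus
 $\cB=\Coh_{C}(X)$ and $c=c_{0}$.
\end{proof}

For a local complete intersection curve $\Gamma\subset X$ with normal bundle
$N_{\Gamma}$, and a coherent sheaf $F$ on $\Gamma$, the local-to-global
spectral sequence gives exact sequences
\begin{equation}\label{eq:ltg}
 0\to H^{1}(\wedge^{i-1}N_{\Gamma}\otimes F)\to
 \Ext^{i}_{X}(\cO_{\Gamma},F)\to H^{0}(\wedge^{i}N_{\Gamma}\otimes F)\to0.
\end{equation}

From here on $\Omega$ belongs to $\Sigma_{0}$. We place it in $\bH$ so that
the vertices of triangles of $c_{0}$ are their slopes. Then $\bS^{-1}$ acts
by $\gamma(\mu)=\mu-\kappa$. Points and line bundles on $C$ are stable, so
$c_{0}$ contains the triangles $(m,m+1,\infty)$ for all $m\in\bZ$. If
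$\Sigma_{0}\cong\bC^{2}$, then $\kappa\neq0$ by Theorem \ref{thm:crit}, and
there are two orbits of triangles by Proposition \ref{prop:shape}. This
leaves two possibilities:
\begin{equation}\label{eq:two}
 \begin{aligned}
  &|\kappa|=2,\text{ and $\Omega$ has no other triangles;}\\
  &|\kappa|=1,\text{ and the other triangles are }(m,m+\tfrac12,m+1).
 \end{aligned}
\end{equation}

\begin{lem}\label{lem:nec}
 If $\Sigma_{0}\cong\bC^{2}$, then one of {\rm(a)--(c)} in Theorem
 \ref{thm:curve} holds.
\end{lem}
\begin{proof}
 By \eqref{eq:two}, either $(0,1)$ is a gap of $c_{0}$, or $(0,\frac12)$ and
 $(\frac12,1)$ are gaps of $c_{0}$ that give free sides. In both cases there
 is only one stable sheaf of slope $0$, by Lemma \ref{lem:gap}. So
 $\operatorname{Pic}^{0}(C)$ is trivial and $C\cong\bP^{1}$. Its normal bundle
 $N$ has degree $-\kappa-2$. Put $U=\cO_{C}(-1)$ and $V=\cO_{C}$.

 Suppose that $(0,1)$ is a gap. Then $V$ and $U[1]$ are the simple objects of
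 a heart, so $\Ext^{1}(V,U)=H^{0}(N(-1))$ vanishes. Hence all summands of $N$
 have degree $\leq0$, and $\dim\Hom^{1}(V,U[1])=\kappa+2$ by \eqref{eq:ltg}.
 If $\kappa>0$, take the extensions of $V$ by $U[1]$ and by $U[1]^{\oplus2}$
 given by one and by two independent classes. They have no nonzero map to
 $U[1]$, so they are stable in $c(V>U[1])$. That chamber then has at least two
 triangles, which contradicts \eqref{eq:two}. So $\kappa$ is $-2$ or $-1$,
 and we have (a) or (b).

 In the other case, let $M$ be the stable sheaf of slope $\frac12$. It has
 $(r,\chi)=(2,1)$. By Lemma \ref{lem:ext}, $\Hom(U,M)\neq0$. Since the side
 $(0,\frac12)$ is free, we get $\Hom^{*}(M,U)=0$. The same lemma, for the gap
 $(\frac12,1)$, gives a stable extension of $M[1]$ by $V$. It has
 $(r,\chi)=(-1,0)$, so it is $U[1]$. Thus there is a nonsplit sequence
 \[
  0\to U\to M\to V\to0.
 \]
 Applying $\Hom^{*}(-,U)$, we find $H^{0}(N(-1))=\Ext^{1}(V,U)=k$. So $N$ has
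 a summand $\cO(1)$. The projection $N^{\vee}\to\cO(-1)$ defines a subscheme
 $\Gamma\supset C$ such that $\cO_{\Gamma}$ is a nonsplit extension of $V$ by
 $U$. Hence $\cO_{\Gamma}\cong M$. As a scheme, $\Gamma$ is a square-zero
 extension of $\bP^{1}$ by $\cO(-1)$. There is only one, since
 $H^{1}(T_{\bP^{1}}(-1))=0$, and it is the plane double line.

 By \eqref{eq:ltg} and $\Hom^{*}(\cO_{\Gamma},U)=0$, the bundle
 $N_{\Gamma}|_{C}(-1)$ has no cohomology. So $N_{\Gamma}|_{C}$ is trivial and
 its sections lift to $\Gamma$. This is (c).
\end{proof}

\begin{lem}\label{lem:suf}
 In cases {\rm(a)--(c)} of Theorem \ref{thm:curve}, all stable sheaves with
 $r>0$ have slope in $\frac12\bZ$, and $\Sigma_{0}\cong\bC^{2}$.
\end{lem}
\begin{proof}
 Let $\Gamma$ be $C$ in cases (a) and (b), and the double line in case (c).
 Let $I$ be its ideal. Each $I^{j}/I^{j+1}$ is globally generated. Let $F$ be
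 stable with $r(F)>0$, and take the largest $j$ with $I^{j}F\neq0$. If
 $j\geq1$, some section of $I^{j}/I^{j+1}$ gives a nonzero nilpotent
 endomorphism $F\to F/IF\to I^{j}F\subset F$, which is impossible. So $F$ is a
 sheaf on $\Gamma$. In cases (a) and (b), it is a line bundle on $C$.

 In case (c), $\cO_{\Gamma}$ is stable of slope $\frac12$, and
 $\omega_{\Gamma}=\cO_{\Gamma}(-1)$. If $0<\mu(F)<1$, then $\chi(F)>0$ and
 $\chi(F(-1))<0$. These give nonzero maps $\cO_{\Gamma}\to F$ and, by duality,
 $F\to\cO_{\Gamma}$. So $\mu(F)=\frac12$. Twisting by $\cO_{\Gamma}(1)$
 completes the first assertion.

 By adjunction, $\kappa$ is $-2$, $-1$, $-1$ in the three cases, so $\gamma$
 is parabolic. By Proposition \ref{prop:shape} and Theorem \ref{thm:crit}, it
 remains to find one free side. Put $U=\cO_{C}(-1)$. The sheaves $U$ and
 $\cO_{\Gamma}$ are at the ends of a gap. In cases (a) and (c),
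 \eqref{eq:ltg} gives $\Hom^{*}(\cO_{\Gamma},U)=0$, so this gap gives a free
 side.

 In case (b), write $N=\cO(-1)\oplus N_{0}$. Then \eqref{eq:ltg} gives
 \[
  \Ext^{i}(U,U)=H^{0}(\wedge^{i}N_{0}),\qquad
  \Ext^{i+2}(\cO_{C},U)=H^{1}(\wedge^{i}N_{0}\otimes\cO(-2))
 \]
 for all $i\in\bZ$. Let $\eta$ span $\Ext^{2}(\cO_{C},U)$. The
 local-to-global spectral sequence is multiplicative, so composition with
 $\eta$ is, up to sign, the cup product with a generator of $H^{1}(\cO(-2))$.
 It is therefore an isomorphism between the two displayed spaces. Hence the
 extension $M$ of $\cO_{C}$ by $U[1]$ defined by $\eta$ has $\Hom^{*}(M,U)=0$.
 By Lemma \ref{lem:step}, $M$ and $U[2]$ are the simple objects of a wall, and
 its band has infinite width.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
 If none of (a)--(c) holds, every component is $\bC\times\bH$ by Proposition
 \ref{prop:tree} and Lemmas \ref{lem:only} and \ref{lem:nec}. If one of them
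 holds, then $\Sigma_{0}\cong\bC^{2}$ by Lemma \ref{lem:suf}, and we must show
 that there is no other component.

 Suppose that there is, and apply Proposition \ref{prop:conn} to
 $\Sigma_{0}$. By \eqref{eq:two}, each chamber other than $c_{0}$ has at most
 one triangle. By Lemma \ref{lem:suf}, the only phases in $c_{0}$ that are not
 isolated are those of shifted point sheaves. So after a shift, the objects of
 the heart $\cB$ have cohomology sheaves in degrees $[-n,0]$, where $n\geq2$.
 Moreover, there are $E,E'\in\cB$ such that $H^{0}E$ is nonzero with finite
 support and $H^{-n}E'$ contains a point sheaf $\cO_{y}$.

 Let $F\in\cB$ have a nonzero stalk at $y$, with top degree $-m$. There is a
 composite $F\to\cO_{y}[m]\to E'[m-n]$ that is nonzero on $H^{-m}$. Hence
 $m=n$. It follows that the generic stalks of all objects of $\cB$ lie in
 degree $-n$. Since $\cB$ generates $\cT$, we can choose $F\in\cB$ such that
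 $H^{-n}F$ has support $C$. This sheaf has depth at most $1$ at each point of
 $C$, so $\Ext^{d}(H^{0}E,H^{-n}F)\neq0$ for some $d\leq1$. Lemma
 \ref{lem:corner}(a) gives $\Hom^{d-n}(E,F)\neq0$. This is impossible, because
 $d-n<0$.
\end{proof}

\section{Walls and hearts of smooth proper categories}\label{sec:smooth}
Let $\cT$ be as in Theorem \ref{thm:smooth}, and let $v$ be the map to the
numerical Grothendieck group. The category $\cT$ is Ext-finite and has a
Serre functor. By \cite[Theorem 1.3]{BV}, every contravariant cohomological
functor $\Phi$ on $\cT$ with $\sum_{i}\dim\Phi(E[i])<\infty$ for all $E$ is
representable. The same holds for the opposite category.

\begin{lem}\label{lem:exc}
 The category $\cT$ has rank two. If $E$ and $F$ are the simple objects of a
 length heart and $\Hom^{*}(F,E)=0$, then both are exceptional.
\end{lem}
\begin{proof}
 Let $S$ be a simple object of a length heart $\cA$, and let $I_{S}$ be its
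 injective envelope in $\operatorname{Ind}\cA$. The functor
 $G\mapsto\Hom(H^{0}G,I_{S})$ is cohomological, and its value has dimension
 $[H^{0}G:S]$. Let $J_{S}\in\cT$ represent it. For a simple object $S'$, the
 space $\Hom^{i}(S',J_{S})$ is $k$ if $S'\cong S$ and $i=0$, and vanishes
 otherwise. So the simple objects are numerically independent, and $v$ is
 bijective.

 The second assertion is an amplitude inequality, like those of \cite{Jo}. As
 $\Hom^{*}(F,J_{E})=0$, the object $J_{E}$ lies in the triangulated
 subcategory generated by $E$. Its bottom degree is $0$ by Lemma
 \ref{lem:corner}(a); let $a\geq0$ be its top degree. Let $g\geq0$ be the
 largest integer with $\Hom^{g}(E,E)\neq0$. Then $\Hom^{g}(E,-)$ is right
 exact on $\langle E\rangle$, so
 \[
  \Hom^{a+g}(E,J_{E})=\Hom^{g}(E,H^{a}J_{E})\neq0.
 \]
 Hence $a=g=0$, and $E$ is exceptional. For $F$, pass to the opposite
 category.
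\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
 A component isomorphic to $\bC^{2}$ has a band of infinite width, by
 Proposition \ref{prop:shape} and Lemma \ref{lem:hyp}. The objects of this
 band are an exceptional pair that generates $\cT$, by Lemma \ref{lem:exc}.
 Conversely, let $(E,F)$ be such a pair, with $\Hom^{*}(F,E)=0$. For $j\gg0$
 we have $\Hom^{\leq0}(E[j],F)=0$, so $E[j]$ and $F$ are the simple objects of
 a length heart \cite[Section 3]{Ma}. Let $\Sigma$ be the component of its
 wall, and put $d=\dim\Hom^{*}(E,F)$. In view of Proposition \ref{prop:tree},
 we have to show that $\Sigma\not\cong\bC^{2}$ for $d\geq3$, and that
 $\Stab(\cT)=\Sigma\cong\bC^{2}$ for $d\leq2$.

 If $d=0$, then $Y$ is a single band and Theorem \ref{thm:crit} applies. Let
 $d\geq1$, and consider the exact triangle $R\to G\to E$ of Lemma
 \ref{lem:fan}. Here $R$ is a sum of shifts of $F$, and
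 $\Hom^{i}(R,F)=\Hom^{i+1}(E,F)$. So $R$ has $d$ summands. The next pair
 $(F,G)$ is exceptional, and $\Hom^{*}(F,G)=\Hom^{*}(F,R)$ is dual to
 $\Hom^{*}(E,F)$ up to shift. Hence there are $d$ triangles at every vertex
 $x_{i}$ of the chain, and $|\operatorname{tr}\gamma|=|d^{2}-2|$.

 Let $d\geq3$ and suppose that $\Sigma\cong\bC^{2}$. We are then in case (c)
 of Proposition \ref{prop:shape}. The fixed points of $\gamma$ are irrational,
 so every vertex of $\Omega$ lies on a free side. By Lemma \ref{lem:exc}, its
 object is exceptional. Shift $E$ so that the lowest degree of $\Hom^{*}(E,F)$
 is $1$, and take a nonsplit extension $F\to M\to E$. It is stable in
 $c(E>F)$ and its class is a vertex of a triangle, so $M$ is exceptional. On
 the other hand, $\Hom^{*}(M,F)$ has dimension $d-1$, and $\Hom^{*}(M,E)$ is
 spanned by the map $M\to E$, which lifts to the identity of $M$. So
 $\dim\Hom^{*}(M,M)=d$, a contradiction.

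 If $d$ is $1$ or $2$, then $\gamma$ is elliptic or parabolic, so
 $\Sigma\cong\bC^{2}$. For $d=1$ there are finitely many triangles, and
 $\Stab(\cT)=\Sigma$ by Theorem \ref{thm:crit}. For $d=2$ the triangles are
 $(x_{i},x_{i+1},u)$, where $u$ is the fixed point of $\gamma$. If
 $\Hom^{*}(E,F)$ occupies two degrees, then by Lemma \ref{lem:fan} the two
 triangles at each $x_{i}$ lie in different chambers. So each chamber has at
 most one triangle, and again $\Stab(\cT)=\Sigma$. If it occupies one degree,
 then after a shift $E\oplus F$ is a tilting object whose endomorphism algebra
 is the Kronecker algebra. Hence $\cT\cong\D^{b}(\Coh\bP^{1})$, and Theorem
 \ref{thm:curve} applies.
\end{proof}

\begin{thebibliography}{BPPW}
\bibitem[An]{An} T. Ando, {\it On extremal rays of the higher dimensional
 varieties}, Invent. Math. 81 (1985).
\bibitem[BV]{BV} A. Bondal and M. Van den Bergh, {\it Generators and
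 representability of functors in commutative and noncommutative geometry},
 Mosc. Math. J. 3 (2003).
\bibitem[BT]{BT} C. Brav and H. Thomas, {\it Braid groups and Kleinian
 singularities}, Math. Ann. 351 (2011).
\bibitem[Br1]{Br} T. Bridgeland, {\it Stability conditions on triangulated
 categories}, Ann. of Math. 166 (2007).
\bibitem[Br2]{Br2} T. Bridgeland, {\it Stability conditions on K3 surfaces},
 Duke Math. J. 141 (2008).
\bibitem[BQS]{BQS} T. Bridgeland, Y. Qiu, and T. Sutherland, {\it Stability
 conditions and the $A_{2}$ quiver}, arXiv:1406.2566.
\bibitem[BPPW]{BPPW} N. Broomhead, D. Pauksztello, D. Ploog, and J. Woolf,
 {\it Partial compactification of stability manifolds via massless semistable
 objects}, arXiv:2208.03173.
\bibitem[CC]{CC} J. H. Conway and H. S. M. Coxeter, {\it Triangulated polygons
 and frieze patterns}, Math. Gaz. 57 (1973).
\bibitem[DK]{DK} G. Dimitrov and L. Katzarkov, {\it Some new categorical
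 invariants}, arXiv:1602.09117.
\bibitem[Fu]{Fu} R. Fushimi, {\it Bridgeland stability conditions and derived
 base change}, arXiv:2612.46312.
\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov, and M. Kontsevich, {\it Flat
 surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).
\bibitem[HaW]{HaW} W. Hara and M. Wemyss, {\it Spherical and semibrick
 classifications}, arXiv:2205.11552.
\bibitem[HiW]{HiW} Y. Hirano and M. Wemyss, {\it Stability conditions for
 3-fold flops}, Duke Math. J. 172 (2023).
\bibitem[IUU]{IUU} A. Ishii, K. Ueda, and H. Uehara, {\it Stability conditions
 on $A_{n}$-singularities}, J. Differential Geom. 84 (2010).
\bibitem[Jo]{Jo} P. J{\o}rgensen, {\it Amplitude inequalities for differential
 graded modules}, Forum Math. 22 (2010).
\bibitem[KT]{KT} Y. Kamishima and S. P. Tan, {\it Deformation spaces on
 geometric structures}, Adv. Stud. Pure Math. 20 (1992).
\bibitem[Ka]{Ka} K. Kawatani, {\it Stability conditions and infinitesimal
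 deformation of curves}, arXiv:2605.04529.
\bibitem[Ly]{Ly} T. Lyons, {\it A simple criterion for transience of a
 reversible Markov chain}, Ann. Probab. 11 (1983).
\bibitem[Ma]{Ma} E. Macr\`i, {\it Stability conditions on curves}, Math. Res.
 Lett. 14 (2007).
\bibitem[Ok]{Ok} S. Okada, {\it Stability manifold of $\bP^{1}$}, J. Algebraic
 Geom. 15 (2006).
\bibitem[Ta]{Ta} A. Takeda, {\it Relative stability conditions on Fukaya
 categories of surfaces}, arXiv:1811.10592.
\bibitem[To]{To} Y. Toda, {\it Stability conditions and crepant small
 resolutions}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem[Wu]{Wu} D. Wu, {\it Construction of stability conditions on some
 Kuznetsov components}, arXiv:2611.02388.
\end{thebibliography}
\end{document}
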